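\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\tv}{{\breve v}}
\newcommand{\tnu}{{\breve\nu}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\LZ}{L^{\hbox{\tiny{ZhV}}}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Classical ${\rm BC}_1$ Ruijsenaars-van Diejen model and}

\vspace{3mm}

{\Large\bf Zhukovsky-Volterra gyrostat: a short proof of equivalence}

\vspace{6mm}

Claude. Autonomous unpublished manuscript
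\end{center}

\begin{abstract}
Mostovskii and Zotov showed that the 4-constant elliptic ${\rm BC}_1$ Ruijsenaars-van Diejen model is gauge equivalent to the relativistic Zhukovsky-Volterra gyrostat, and that the resulting change of variables is a Poisson map to the classical ${\rm BC}_1$ Sklyanin algebra. We give a short proof of both statements, including the explicit formulae and the values of the Casimir functions. The gauge equivalence is read off from the duplication formulae for theta functions. Three of the six Poisson brackets follow from one commutator of $2\times2$ matrices. The other three are forced by the vanishing of the determinant of the Lax matrix at $z=\eta$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec1}

The 4-constant version of the elliptic ${\rm BC}_1$ Ruijsenaars-van Diejen model \cite{vD,KH} describes one particle with the bracket $\{p,q\}=1$ and the Hamiltonian
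\begin{equation}\label{H}
H=v(\eta,q)e^{p/2c}+v(\eta,-q)e^{-p/2c}\,,\qquad
v(z,u)=\sum_{a=0}^3\nu_a\vf_a(2z,u+\om_a)\,.
\end{equation}
Here $\om_a$ are the half-periods of the curve $\mC/(\mZ+\tau\mZ)$, the $\vf_a$ are the ratios of theta functions (\ref{vf}), and $\eta,c,\nu_a$ are complex parameters. The Hamiltonian is the trace of the Lax matrix
\begin{equation}\label{L}
L(z)=\begin{pmatrix}v(\eta,q)e^{p/2c}&v(z,q)\\[1mm] v(z,-q)&v(\eta,-q)e^{-p/2c}\end{pmatrix}.
\end{equation}
Chalykh's Lax matrix \cite{Ch} for the general 8-constant model is conjugate to a product of two such matrices \cite{MZ}.

The relativistic Zhukovsky-Volterra gyrostat has four variables $S_0,\dots,S_3$, three constants $\la_1,\la_2,\la_3$ and the Hamiltonian $S_0$. With $\wp_k=\wp(\om_k)$, its Poisson brackets are
\begin{align}
c\{S_\al,S_\be\}&=-iS_0S_\ga\,,\label{B1}\\
c\{S_0,S_\al\}&=-i(\wp_\be-\wp_\ga)S_\be S_\ga+i(S_\be\la_\ga-\la_\be S_\ga)\,.\label{B2}
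\end{align}
Throughout the paper $(\al,\be,\ga)$ is a cyclic permutation of $(1,2,3)$. This ${\rm BC}_1$ extension of Sklyanin's algebra \cite{Skl} is due to A.~Levin, M.~Olshanetsky and A.~Zotov \cite{LOZ}. They also related the non-relativistic gyrostat to the Calogero-Inozemtsev model by a gauge transformation.

The relativistic counterpart of this relation is the main result of A.~Mostovskii and A.~Zotov \cite[Theorems 4.1 and 4.2]{MZ}. A gauge transformation takes (\ref{L}) to the Lax matrix of the gyrostat, and the resulting functions $S_a(p,q)$ satisfy (\ref{B1})--(\ref{B2}). In \cite{MZ} the transformed matrix is computed entry by entry using Riemann's quartic theta identities. Each of the two families of brackets is then expanded and checked separately. This requires relations among theta constants and, for (\ref{B2}), a ten-term formula for $v(\eta,q)v(\eta,-q)$ together with its derivative. In \cite[Section 5.3]{MZ2} the same authors recover the Poisson algebra as the classical limit of a representation of the quantum algebra by difference operators. That route first needs the commutation relations of these operators.

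{\bf Purpose of the paper.} We prove the two theorems of \cite{MZ} in full, without these computations. The proof has three steps.
\begin{enumerate}
\item We apply the \emph{inverse} gauge transformation to the constant Pauli matrices. Each entry of the result is a single product of theta functions, and the off-diagonal entries are the terms of $v(z,\pm q)$ with three of the four dual coupling constants. The fourth term is a Wronskian. This gives the gauge equivalence.
\item The variables $S_1,S_2,S_3$ form a matrix $PU-\tnu_0U'$, where $P$ is a scalar and $U$ is a nilpotent matrix depending only on $q$. The brackets (\ref{B1}) reduce to $[U,U']=-2U$.
\item The equality $\det L(\eta)=0$, which is visible from (\ref{L}), says that a certain quadratic polynomial in the $S_a$ is constant. Its bracket with $S_\al$ turns (\ref{B1}) into (\ref{B2}).
\end{enumerate}
The derivative of $v$ is never computed, and no Riemann identity or relation among theta constants is invoked.

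Several ingredients are known. The intertwining vectors are Baxter's \cite{Bax}. Formula (\ref{key0}) is a form of the factorization of the Calogero-Moser Lax matrix, which goes back to K.~Hasegawa \cite{Has}; see \cite{VZ}, where rank one matrices like $U$ also appear. Step 2 is the classical version of the usual realization of ${\rm sl}_2$ by first order differential operators, cf.\ \cite{Tur}. Step 3 rests on the familiar fact that brackets of Sklyanin type are determined by their Casimir functions up to a factor \cite{OR}. Comparing determinants to find the Casimir values is taken from \cite{MZ}. There it is done after the brackets have been verified, while here it replaces half of that verification. What is new is the reduction of the theorems to (\ref{keyk}), (\ref{key0}) and (\ref{UU}).

Section \ref{sec2} fixes notation, Section \ref{sec3} contains two lemmas on the intertwining vectors, and Section \ref{sec4} proves the theorems. The few facts about elliptic functions that we use are collected, with proofs, in the Appendix.

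\section{Notations and Lax matrices}\label{sec2}

We assume $c\neq0$ and $2\eta\notin\mZ+\tau\mZ$. All equalities are identities between meromorphic functions, and $\{f,g\}=\p_pf\,\p_qg-\p_qf\,\p_pg$. We use the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_4=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
As in \cite{MZ}, the variable $S_a$ is paired with $\sigma_{4-a}$. With this reversed order,
\begin{equation}\label{pauli}
[\sigma_{4-\al},\sigma_{4-\be}]=-2i\sigma_{4-\ga}\,.
\end{equation}

\paragraph{Ruijsenaars-van Diejen model.} Define the dual coupling constants by
\begin{equation}\label{I}
\tnu_a=\sum_{b=0}^3I_{ab}\nu_b\,,\qquad
I=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\end{equation}
By (\ref{dual}), the function $v$ can be written as
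\begin{equation}\label{tv}
v(z,u)=\tv(u,z):=\sum_{a=0}^3\tnu_a\vf_a(2u,z+\om_a)\,.
\end{equation}
Put $x=2q$ and
\begin{equation}\label{SD}
S_0=\frac12\Big(\tv(q,\eta)e^{p/2c}+\tv(-q,\eta)e^{-p/2c}\Big)\,,\qquad
D=\frac12\Big(\tv(q,\eta)e^{p/2c}-\tv(-q,\eta)e^{-p/2c}\Big)\,.
\end{equation}
Then (\ref{L}) becomes
\begin{equation}\label{LX}
L(z)=S_0\sigma_4+D\sigma_3+\sum_{a=0}^3\tnu_aX_a\,,\qquad
X_a=\begin{pmatrix}0&\vf_a(x,z+\om_a)\\ \vf_a(-x,z+\om_a)&0\end{pmatrix}.
\end{equation}

\paragraph{Zhukovsky-Volterra gyrostat.} Its Lax matrix is
\begin{equation}\label{LZ}
\LZ(z)=S_0\sigma_4+\sum_{k=1}^3\Big(S_k\vf_k(z)-\frac{\la_k}{\vf_k(z)}\Big)\sigma_{4-k}\,,
\end{equation}
where $\vf_k(z)=\vf_k(z,\om_k)$. Since $\vf_k^2(z)=\wp(z)-\wp_k$, we have
\begin{equation}\label{detZ}
\det\LZ(z)=S_0^2-\sum_{k=1}^3\Big(S_k\vf_k(z)-\frac{\la_k}{\vf_k(z)}\Big)^2
=C_2-C_1\wp(z)-\sum_{k=1}^3\frac{\la_k^2}{\vf_k^2(z)}\,,
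\end{equation}
with the Casimir functions
\begin{equation}\label{Cas}
C_1=\sum_{k=1}^3S_k^2\,,\qquad C_2=S_0^2+\sum_{k=1}^3\big(\wp_kS_k^2+2\la_kS_k\big)\,.
\end{equation}

\paragraph{Gauge matrix and theta constants.} The two models are related by
\begin{equation}\label{Xi}
\Xi=\Xi(z)=\begin{pmatrix}\theta_3(z-x|2\tau)&-\theta_3(z+x|2\tau)\\ -\theta_2(z-x|2\tau)&\theta_2(z+x|2\tau)\end{pmatrix}.
\end{equation}
We also set
\begin{equation}\label{ck}
(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(-1,1,i,1)\,,\qquad
c_k=-\kappa_k\Big(\frac{\theta_{k+1}(0)}{\theta_1'(0)}\Big)^2\,,\quad k=1,2,3\,.
\end{equation}
These $c_k$ are the constants used in \cite{MZ}.

\section{Intertwining vectors}\label{sec3}

Consider the column and the row
\[
\xi(u)=\begin{pmatrix}\theta_3(u|2\tau)\\-\theta_2(u|2\tau)\end{pmatrix},\qquad
\xi^*(u)=\big(\theta_2(u|2\tau)\,,\ \theta_3(u|2\tau)\big)\,.
\]
The columns of $\Xi$ are $\xi(z-x)$ and $-\xi(z+x)$. The four duplication formulae (\ref{dup}) read
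\begin{equation}\label{bil}
\xi^*(z+x)\,\sigma_{4-a}\,\xi(z-x)=\kappa_a\,\theta_{a+1}(z)\,\theta_{a+1}(x)\,,\qquad a=0,1,2,3\,.
\end{equation}
For $a=0$ this is $\xi^*(u)\xi(w)=-\theta_1(\frac{u+w}2)\theta_1(\frac{u-w}2)$. Its value and its $w$-derivative at $w=u$ give
\begin{equation}\label{Wr}
\xi^*(u)\xi(u)=0\,,\qquad \xi^*(u)\xi'(u)=\frac12\,\theta_1'(0)\theta_1(u)\,.
\end{equation}

\begin{lemma}\label{lem1}
For the matrices $X_a$ in (\ref{LX}),
\begin{align}
\Xi^{-1}\sigma_{4-k}\,\Xi&=c_k\vf_k(z)\big(\vf_k(x)\sigma_3-X_k\big)\,,\qquad k=1,2,3\,,\label{keyk}\\
[\sigma_3,\Xi^{-1}\p_x\Xi]&=X_0\,.\label{key0}
\end{align}
\end{lemma}
\begin{proof}
Let $\Xi^*$ be the matrix with rows $\xi^*(z+x)$ and $\xi^*(z-x)$. Every entry of $\Xi^*\sigma_{4-a}\Xi$ is an instance of (\ref{bil}):
\[
\Xi^*\sigma_{4-a}\,\Xi=\kappa_a
\begin{pmatrix}\theta_{a+1}(z)\theta_{a+1}(x)&-\theta_{a+1}(z+x)\theta_{a+1}(0)\\[1mm]
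\theta_{a+1}(z-x)\theta_{a+1}(0)&-\theta_{a+1}(z)\theta_{a+1}(-x)\end{pmatrix}.
\]
The case $a=0$ shows that $\Xi^{-1}=-\Xi^*/(\theta_1(z)\theta_1(x))$. For $a=k\neq0$, divide by $-\theta_1(z)\theta_1(x)$ and take out the factor
\begin{equation}\label{cphi}
c_k\vf_k(z)=-\kappa_k\,\frac{\theta_{k+1}(0)\theta_{k+1}(z)}{\theta_1'(0)\theta_1(z)}\,.
\end{equation}
By the definition (\ref{vf}), the remaining matrix is $\vf_k(x)\sigma_3-X_k$. This proves (\ref{keyk}).

The columns of $\p_x\Xi$ are $-\xi'(z-x)$ and $-\xi'(z+x)$. By (\ref{Wr}), the entries $12$ and $21$ of $\Xi^{-1}\p_x\Xi$ are therefore
\[
\frac{\xi^*(z\pm x)\xi'(z\pm x)}{\theta_1(z)\theta_1(x)}=\pm\frac12\,\vf_0(\pm x,z)\,.
\]
The commutator with $\sigma_3$ multiplies them by $\pm2$ and removes the diagonal, which gives (\ref{key0}).
\end{proof}

\begin{lemma}\label{lem2}
The matrix $U(x)=\sum_{k=1}^3c_k\vf_k(x)\sigma_{4-k}$ satisfies
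\begin{equation}\label{UU}
[U,U']=-2U\,,\qquad [U,U'']=-2U'\,.
\end{equation}
\end{lemma}
\begin{proof}
With all vectors taken at the point $x$, we have
\[
U=-\frac{\xi\,\xi^*}{\xi^*\xi'}\,.
\]
Indeed, by (\ref{bil}), (\ref{Wr}) and (\ref{cphi}), both sides are traceless and have the same trace $2c_k\vf_k(x)$ against each $\sigma_{4-k}$. Hence $U\xi=0$ and $U\xi'=-\xi$. It follows that $U^2=0$ and that $UU'=-U\xi'\xi^*/(\xi^*\xi')=-U$. Differentiating $U^2=0$ gives $U'U=U$. This proves the first identity, and the second is its derivative.
\end{proof}

\section{Gauge equivalence and Poisson brackets}\label{sec4}

The two theorems below are Theorems 4.1 and 4.2 of \cite{MZ}.

\subsection{Gauge transformation}

\begin{theor}\label{th1}
The matrices (\ref{L}), (\ref{LZ}) and (\ref{Xi}) satisfy
\begin{equation}\label{gauge}
\Xi(z)L(z)\Xi^{-1}(z)=\LZ(z)\,,
\end{equation}
where $\la_k=\tnu_k/c_k$, the function $S_0$ is given by (\ref{SD}), and
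\begin{equation}\label{Sal}
\begin{aligned}
S_\al={}&\frac{c_\al}2\Big(\tv(q,\eta)e^{p/2c}-\tv(-q,\eta)e^{-p/2c}\Big)\vf_\al(2q)\\
&+c_\al\tnu_0\vf_\be(2q)\vf_\ga(2q)+c_\al\vf_\al(2q)\sum_{k=1}^3\tnu_k\vf_k(2q)\,.
\end{aligned}
\end{equation}
\end{theor}
\begin{proof}
Let $N=\Xi\sigma_3\Xi^{-1}$. This matrix is traceless, and $\tr(N\sigma_{4-k})=2c_k\vf_k(z)\vf_k(x)$ by (\ref{keyk}). Thus
\[
N=\sum_{k=1}^3c_k\vf_k(x)\vf_k(z)\sigma_{4-k}\,.
\]
Conjugating the two formulae of Lemma \ref{lem1} by $\Xi$, we obtain
\[
\Xi X_k\Xi^{-1}=\vf_k(x)N-\frac{\sigma_{4-k}}{c_k\vf_k(z)}\,,\qquad \Xi X_0\Xi^{-1}=-\p_xN\,.
\]
Substitution into (\ref{LX}) gives
\begin{equation}\label{P}
\Xi L\Xi^{-1}=S_0\sigma_4+PN-\tnu_0\p_xN-\sum_{k=1}^3\frac{\tnu_k}{c_k\vf_k(z)}\,\sigma_{4-k}\,,
\qquad P=D+\sum_{k=1}^3\tnu_k\vf_k(x)\,.
\end{equation}
This is (\ref{LZ}) with $\la_k=\tnu_k/c_k$ and
\begin{equation}\label{Sshort}
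S_\al=c_\al\big(P\vf_\al(x)-\tnu_0\vf_\al'(x)\big)\,.
\end{equation}
Since $\vf_\al'=-\vf_\be\vf_\ga$, formula (\ref{Sshort}) is (\ref{Sal}).
\end{proof}

\subsection{Poisson map}

\begin{theor}\label{th2}
With respect to the bracket $\{p,q\}=1$, the functions $S_a(p,q)$ of Theorem \ref{th1} satisfy the relations (\ref{B1})--(\ref{B2}) with $\la_k=\tnu_k/c_k$. The Casimir functions (\ref{Cas}) take the values
\begin{equation}\label{Cval}
C_1=\tnu_0^2\,,\qquad C_2=\sum_{a=0}^3\tnu_a^2\wp(\eta+\om_a)-\sum_{k=1}^3\tnu_k^2\wp_k\,.
\end{equation}
\end{theor}
\begin{proof}
\emph{The brackets (\ref{B1}).} By (\ref{Sshort}), the matrix $S=\sum_{k=1}^3S_k\sigma_{4-k}$ equals $PU-\tnu_0U'$. So
\[
\p_pS=(\p_pP)\,U\,,\qquad \p_qS=(\p_qP)\,U+2\big(PU'-\tnu_0U''\big)\,,
\]
and Lemma \ref{lem2} gives $[\p_pS,\p_qS]=-4(\p_pP)\,S$. By (\ref{pauli}), the coefficient of $\sigma_{4-\ga}$ on the left is $-2i\{S_\al,S_\be\}$. Therefore
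\begin{equation}\label{gen}
\{S_\al,S_\be\}=-2i\,(\p_pP)\,S_\ga\,.
\end{equation}
Since $\p_pP=\p_pD=S_0/(2c)$, this is (\ref{B1}).

\emph{The Casimir functions.} By (\ref{gauge}), the expression (\ref{detZ}) equals
\[
\det L(z)=\tv(q,\eta)\tv(-q,\eta)-\tv(q,z)\tv(-q,z)\,.
\]
As $z\to0$ we have $\tv(\pm q,z)=\tnu_0/z+O(1)$, so comparing the double poles gives $C_1=\tnu_0^2$. At $z=\eta$ the determinant vanishes, and hence
\begin{equation}\label{C2}
C_2=\tnu_0^2\wp(\eta)+\sum_{k=1}^3\frac{\tnu_k^2}{c_k^2\vf_k^2(\eta)}\,.
\end{equation}
To bring this to the form (\ref{Cval}), square (\ref{keyk}). The matrices $\sigma_3$ and $X_k$ anticommute, so (\ref{wp}) and (\ref{sq}) give $1=c_k^2\vf_k^2(z)\big(\wp(z+\om_k)-\wp_k\big)$. It remains to put $z=\eta$.

\emph{The brackets (\ref{B2}).} By (\ref{C2}), the function $C_2$ does not depend on $p$ and $q$. Using (\ref{Cas}) and (\ref{B1}), we get
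\[
0=\frac c2\,\{C_2,S_\al\}=S_0\Big(c\{S_0,S_\al\}+i(\wp_\be S_\be+\la_\be)S_\ga-i(\wp_\ga S_\ga+\la_\ga)S_\be\Big)\,.
\]
Both factors are polynomials in $\tnu_0,\dots,\tnu_3$ with coefficients meromorphic in $p,q$, and $S_0$ is a nonzero polynomial. So the second factor vanishes for all values of the $\tnu_a$. This is (\ref{B2}).
\end{proof}

\subsection{Eight constants and the non-relativistic model}

The matrix $\Xi$ contains no coupling constants. Let $\bar L(z)$ be the matrix (\ref{L}) with a second set of constants $\bar\eta,\bar\nu_a$. Then the Lax matrix $L(z)\bar L(z)$ of the 8-constant model is conjugated by $\Xi$ to the product of two matrices (\ref{LZ}), and Theorem \ref{th2} applies to each factor. This is the description by coupled gyrostats given in \cite{MZ}.

The derivations of (\ref{P}) and (\ref{gen}) hold for arbitrary functions $S_0(p,q)$ and $D(p,q)$ in (\ref{LX}). For $S_0=0$ and $D=p/2$, the matrix (\ref{LX}) is the Lax matrix of the ${\rm BC}_1$ Calogero-Inozemtsev model, and (\ref{gen}) becomes $\{S_\al,S_\be\}=-iS_\ga$. So the same argument shows that the non-relativistic change of variables of \cite{LOZ} is a Poisson map.

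\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Everything in this section is standard; see \cite{WW} and the Appendix of \cite{MZ}.

\paragraph{Definitions.} For ${\rm Im}\,\tau>0$ put $e_m(u)=\exp(\pi i\tau m^2+2\pi imu)$ and
\[
\theta_1=-\!\!\sum_{m\in\mZ+\frac12}\!\!e^{\pi im}e_m\,,\qquad
\theta_2=\!\!\sum_{m\in\mZ+\frac12}\!\!e_m\,,\qquad
\theta_3=\sum_{m\in\mZ}e_m\,,\qquad
\theta_4=\sum_{m\in\mZ}e^{\pi im}e_m\,.
\]
The modulus is $\tau$ unless another one is shown. The function $\theta_1$ is odd and the other three are even. The half-periods are $(\om_0,\om_1,\om_2,\om_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$. The Kronecker function
\[
\phi(z,u)=\frac{\theta_1'(0)\theta_1(z+u)}{\theta_1(z)\theta_1(u)}
\]
is symmetric and has residue $1$ at $z=0$. It is $1$-periodic in $z$, and $\phi(z+\tau,u)=e^{-2\pi iu}\phi(z,u)$. For $a=0,\dots,3$ and $k=1,2,3$, set
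\begin{equation}\label{vf}
\begin{gathered}
\vf_a(z,u+\om_a)=e^{2\pi iz\p_\tau\om_a}\phi(z,u+\om_a)=\frac{\theta_1'(0)\theta_{a+1}(z+u)}{\theta_1(z)\theta_{a+1}(u)}\,,\\
\vf_k(z)=\vf_k(z,\om_k)=\frac{\theta_1'(0)\theta_{k+1}(z)}{\theta_1(z)\theta_{k+1}(0)}\,.
\end{gathered}
\end{equation}

\paragraph{Relation to the Weierstrass function.} As a function of $u$, the product $\phi(z,u)\phi(-z,u)$ is even and elliptic, has the single pole $u^{-2}$, and vanishes at $u=z$. So it equals $\wp(u)-\wp(z)$, and
\begin{equation}\label{wp}
\vf_a(z,u+\om_a)\vf_a(-z,u+\om_a)=\wp(u+\om_a)-\wp(z)\,.
\end{equation}
Putting $u=0$ and using $(\wp')^2=4\prod_k(\wp-\wp_k)$, we get
\begin{equation}\label{sq}
\vf_k^2(z)=\wp(z)-\wp_k\,,\qquad \vf_\al'(z)=-\vf_\be(z)\vf_\ga(z)\,.
\end{equation}
The sign in the last formula is fixed by $\vf_k(z)\sim1/z$.

\paragraph{Duplication formulae.} With $\theta_r^\pm=\theta_r(z\pm x|2\tau)$,
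\begin{equation}\label{dup}
\begin{aligned}
\theta_3^+\theta_2^--\theta_2^+\theta_3^-&=\theta_1(z)\theta_1(x)\,,\qquad&
\theta_3^+\theta_2^-+\theta_2^+\theta_3^-&=\theta_2(z)\theta_2(x)\,,\\
\theta_3^+\theta_3^-+\theta_2^+\theta_2^-&=\theta_3(z)\theta_3(x)\,,&
\theta_3^+\theta_3^--\theta_2^+\theta_2^-&=\theta_4(z)\theta_4(x)\,.
\end{aligned}
\end{equation}
Indeed, the term with indices $(k,l)$ in a product $\theta_r^+\theta_s^-$ is $e_m(z)e_n(x)$, where $m=k+l$ and $n=k-l$. So each formula splits the double series on the right according to the parity of $m+n=2k$.

\paragraph{Duality.} With the symmetric matrix $I$ from (\ref{I}),
\begin{equation}\label{dual}
\vf_a(2z,u+\om_a)=\sum_{b=0}^3I_{ab}\,\vf_b(2u,z+\om_b)\,.
\end{equation}
Both sides are $1$-periodic in $z$ and are multiplied by $e^{-4\pi iu}$ under $z\to z+\tau$. Modulo the lattice, both have only simple poles, at $z=-\om_b$. The residues agree: the one on the left is
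\[
\frac12\,e^{4\pi i(\om_a\p_\tau\om_b-\om_b\p_\tau\om_a)}\,e^{4\pi iu\p_\tau\om_b}=I_{ab}\,e^{4\pi iu\p_\tau\om_b}\,.
\]
So the difference is entire. Its Fourier coefficients satisfy $f_n(e^{2\pi in\tau}-e^{-4\pi iu})=0$, and hence vanish for $2u\notin\mZ+\tau\mZ$.

\end{document}
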